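\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\lk{\mathit{lk}}
\def\st{\mathit{st}}
\def\Aff{\mathrm{Aff}}

\begin{document}
\title{Affine stresses in the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a prime simplicial $4$-polytope is determined up to affine equivalence by its space of $2$-stresses, which was the last open case of a conjecture of Kalai. We also complete its generalization to higher stresses, proposed by Novik and Zheng. For an arbitrary simplicial polytope we describe exactly what the stresses leave undetermined, and we use stable sets to show that one stress need not suffice.
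\end{abstract}

\section{Introduction}
Let $\Delta$ be a simplicial complex with vertex set $V$, and let $p:V\to\R^d$. Put $R=\R[x_v: v\in V]$, and identify a function $y:V\to\R$ with the linear form $\sum_v y(v)x_v$. Call $y$ {\em affine} if it is the composition of $p$ with an affine function on $\R^d$. Let $\Aff$ be the space of such functions, and let $J$ be the ideal generated by $\Aff$ and by the monomials $x_\sigma=\prod_{v\in\sigma}x_v$ with $\sigma\notin\Delta$. An {\em affine $k$-stress}, or {\em $k$-stress} for short, is a linear functional on $R_k$ that vanishes on $J_k$. (This is Lee's definition~\cite{Lee}, with his polynomials read as functionals.) The $1$-stresses are the affine dependencies among the points $p(v)$, so they determine $p$ up to affine equivalence; this is the basis of Gale diagrams. The $2$-stresses are the stresses of framework rigidity, which Kalai~\cite{Kalai} used to prove the Lower Bound Theorem. In this paper we study whether the higher stresses of a polytope still determine its coordinates.

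A {\em missing face} is an inclusion-minimal non-face, and a simplicial $d$-polytope is {\em prime} if it has no missing face of dimension at least $d-1$. The case $k=2$ of the following conjecture is due to Kalai (recorded in~\cite{NZ1}), and the general case to Novik and Zheng~\cite{NZ2}.

\begin{conjecture}\label{conj:main}
Let $2\le k\le d/2$, and let $P$ be a simplicial $d$-polytope with no missing face of dimension at least $d-k+1$. Then the space of $k$-stresses of $P$ determines $P$ up to affine equivalence.
\end{conjecture}

Cruickshank, Jackson and Tanigawa~\cite{CJT} proved this for $k=2$ and generic coordinates. Novik and Zheng~\cite{NZ2} proved it for several classes, including polytopes with no missing face of dimension at least $d-2k+2$; when $d=2k$ these are the flag polytopes. Murai, Novik and Zheng~\cite{MNZ} proved it whenever $d>2k$, and left the middle degree $d=2k$ open, already for $d=4$. Their proof shows that all stresses of lower degree are spanned by derivatives of $k$-stresses. That stronger statement is false in general when $d=2k$~\cite[Sec.~6]{NZ3}.

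Call $y:V\to\R$ {\em invisible} (for the given $k$) if $yR_{k-1}\subseteq J_k$, that is, if every $k$-stress vanishes on $yR_{k-1}$. Affine functions are invisible, and the space of invisible functions depends only on the space of $k$-stresses. Call $(\Delta,p)$ {\em admissible} if it is either the boundary complex of a simplicial $d$-polytope with its vertex coordinates, or a $\mathbb Z/2$-homology $(d-1)$-sphere with coordinates algebraically independent over $\mathbb Q$. Our first result is:

\begin{theorem}\label{thm:main}
Let $2\le k\le d/2$, and let $(\Delta,p)$ be admissible, with no missing face of dimension at least $d-k+1$. Then every invisible function is affine. In particular, Conjecture~\ref{conj:main} holds.
\end{theorem}

The new case is $d=2k$. As the $k$-stresses determine $P$, they also determine its stresses of every lower degree, so Conjecture~1.3 of~\cite{NZ2} holds as well.

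Theorem~\ref{thm:main} follows from a description of the invisible functions that needs no assumption on missing faces. Let $\widehat\Delta$ be the complex of all $\sigma\subseteq V$ whose subsets of size at most $d-k+1$ are faces of $\Delta$; Murai and Nevo~\cite{MN} used this complex in the Generalized Lower Bound Theorem. Let $z_\Delta$ be the fundamental cycle of $\Delta$.

\begin{theorem}\label{thm:cycles}
Let $2\le k\le d/2$ and let $(\Delta,p)$ be admissible. A function $y:V\to\R$ is invisible if and only if $z_\Delta=c_1+\dots+c_m$, where each $c_i$ is a real $(d-1)$-cycle of $\widehat\Delta$ and $y$ agrees with an affine function on the vertices of $c_i$.
\end{theorem}

Our approach has some resemblance to the lower bound argument of Chudnovsky and Nevo~\cite{CN}. They use the Cone Lemma to place a stress in the closed star of each vertex of a stable set; these stresses are independent because each of them is seen by only one vertex of the set. We also restrict to stars and record which vertices see a given object, but start from a shortage of stresses. An invisible function $y$ defines a linear operator that commutes with restriction to stars. The Cone Lemma forces $y$ to be affine on the vertices that see a given eigenspace, so the eigenspaces are independent local pieces. When $d=2k$, the obstruction to turning these pieces into cycles is a stress whose values are rational functions, and a second look at the stars shows that it has no poles. Differentiating over a field of rational functions is in the spirit of Papadakis and Petrotou~\cite{PP}, though here only the origin varies and the vertices stay fixed.

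\textbf{Outline}:
Section~\ref{sec:operator} defines the operator and diagonalizes it. Section~\ref{sec:cycles} removes the obstruction in the middle degree and proves Theorems~\ref{thm:main} and~\ref{thm:cycles}. Section~\ref{sec:stable} turns to the number of stresses needed for reconstruction, and bounds it from below using stable sets.

\section{The operator}\label{sec:operator}
Throughout Sections~\ref{sec:operator} and~\ref{sec:cycles}, $(\Delta,p)$ is admissible and $2\le k\le d/2$. Let $U=\R^{d+1}$ and $p_v=(p(v),1)\in U$. We identify $\theta\in U^*$ with $\sum_v\theta(p_v)x_v$, so that $U^*=\Aff$. Let $o=(o_0,\dots,o_d)$ be a vector of indeterminates and let $\F=\R(o_0,\dots,o_d)$. Put
$$\Theta=\{\theta\in U^*\otimes\F:\ \theta(o)=0\},\qquad A=\F[\Delta]/(\Theta),$$
where $\F[\Delta]$ is the face ring. The class $\ell\in A_1$ of $\theta/\theta(o)$ is the same for all nonzero $\theta\in U^*$. Thus
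\begin{equation}\label{eq:ell}
\theta=\theta(o)\,\ell\ \text{ in $A$ for all }\theta\in U^*,\qquad A/(\ell)=(R/J)\otimes\F .
\end{equation}
For an ordered $d$-set $\sigma=(v_1,\dots,v_d)$ write $\langle\sigma\rangle=\det(o,p_{v_1},\dots,p_{v_d})$. This is a linear function of $o$, and it is nonzero exactly when $\sigma$ is affinely independent. In particular $\Theta$ is spanned by a linear system of parameters for $\F[\Delta]$. We rely on three known results, where $h_j$ denotes the $h$-numbers of $\Delta$.

\begin{itemize}
\item[(A)] Let $\Gamma$ be a pure $(d-1)$-dimensional complex on a subset of $V$, with affinely independent facets. Then $(\F[\Gamma]/(\Theta))_d$ is spanned by the monomials $x_\sigma$ of the facets, and $\varphi\mapsto\sum_\sigma\varphi(x_\sigma)\langle\sigma\rangle\,\sigma$ is an isomorphism from its dual space to the space of $(d-1)$-cycles of $\Gamma$ over $\F$; see~\cite{Lee,TW}. We write $\deg:A_d\to\F$ for the functional corresponding to $z_\Delta$, so $\deg(x_\sigma)=\pm1/\langle\sigma\rangle$ for each facet $\sigma$.
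\item[(B)] $\dim A_j=h_j$, and $(a,b)\mapsto\deg(ab)$ is a perfect pairing on $A_j\times A_{d-j}$; see~\cite[Ch.~II]{StanleyBook}.
\item[(C)] $\dim(R/J)_j=h_j-h_{j-1}$ for $1\le j\le\lceil d/2\rceil$. This is the Lefschetz theorem, proved in~\cite{Stanley,McMullen} for polytopes and in~\cite{Adiprasito,PP,KX} for generic spheres; see~\cite[Thm.~3.1]{NZ2} for this formulation.
\end{itemize}
By (B), (C) and~\eqref{eq:ell}, the map $\ell:A_{j-1}\to A_j$ is injective for $j\le\lceil d/2\rceil$.

We now pass to the closed star of a vertex $w$. Fix $\tau\in U^*$ with $\tau(p_w)=1$ and put $t=\tau(o)$. Let $\F_w\subset\F$ be generated over $\R$ by the elements $\theta(o)$ with $\theta\in U^*$ and $\theta(p_w)=0$. Then $\F=\F_w(t)$, and the derivative $\partial_w$ in the direction $p_w$ equals $d/dt$. Let $\Theta_w$ be the space of $\theta\in U^*\otimes\F_w$ with $\theta(p_w)=\theta(o)=0$, and put
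$$A^w=\F[\st(w)]/(\Theta),\qquad B^w=\F_w[\lk(w)]/(\Theta_w).$$
Let $\rho_w:A\to A^w$ be the restriction map. We use the Cone Lemma (see~\cite{Lee}) in the following form.

\begin{observation}\label{obs:cone}
(i) $A^w=B^w\otimes_{\F_w}\F$. The elements $\ell$ and $x_v$, $v\ne w$, lie in $B^w$, and $x_w=t\ell-\sum_{v\neq w}\tau(p_v)x_v$.

(ii) Multiplication by $\ell$ is injective on $A^w_{k-1}$.

(iii) $x_w$ annihilates $\ker\rho_w$, so $a\mapsto\deg(x_wa)$ is defined on $A^w_{d-1}$. It maps $B^w_{d-1}$ into $\F_w$.
\end{observation}
\begin{proof}
Represent $\ell$ by $\theta/\theta(o)$ with $\theta(p_w)=0$. The space $\Theta$ is spanned by $\Theta_w$ and by $\tau-t\theta/\theta(o)$. The last form has coefficient $1$ on $x_w$, so it eliminates $x_w$, and (i) follows.

The algebra $B^w$ is the analogue of $A$ for $\lk(w)$, with the images of the $p_v$ in $U/\R p_w$. After rescaling these vectors, and the variables with them, we get an admissible pair in dimension $d-1$: a vertex figure in the polytopal case, and a generic homology sphere otherwise. As $k\le\lceil (d-1)/2\rceil$, this gives (ii).

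The kernel of $\rho_w$ is generated by the monomials of faces outside $\st(w)$, and $x_w$ annihilates them. By (A) for the link, $B^w_{d-1}$ is spanned over $\F_w$ by the monomials $x_{\sigma\setminus w}$, where $\sigma$ is a facet containing $w$. For such $\sigma$ we have $\langle\sigma\rangle\in\F_w$, proving (iii).
\end{proof}

Fix an invisible function $y$. By~\eqref{eq:ell} we have $yA_{k-1}\subseteq\ell A_{k-1}$, so there is a unique linear operator $T$ on $A_{k-1}$ with
$$ya=\ell\, Ta\qquad\text{for all }a\in A_{k-1}.$$
For $\lambda\in U^*$ we have $(y-\lambda)a=\ell\,(T-\lambda(o))a$. Hence the kernel of $y-\lambda$ on $A_{k-1}$ is the kernel of $T-\lambda(o)$.

\begin{theorem}\label{thm:split}
There are distinct $\lambda_1,\dots,\lambda_m\in U^*$ such that the spaces $E_i=\ker(y-\lambda_i:A_{k-1}\to A_k)$ and the sets $Z_i=\{v: y(v)=\lambda_i(p_v)\}$ satisfy:

(i) $A_{k-1}=E_1\oplus\dots\oplus E_m$.

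(ii) If $w\notin Z_i$ then $\rho_w(E_i)=0$, and so $x_wE_i=0$.

(iii) For every $w$ we have $A^w_{k-1}=\bigoplus_i\rho_w(E_i)$, and every summand is spanned by elements of $B^w_{k-1}$.
\end{theorem}
\begin{proof}
Let $w\in V$. If $\rho_w(a)=0$ then $\ell\rho_w(Ta)=y\rho_w(a)=0$, so $\rho_w(Ta)=0$ by Observation~\ref{obs:cone}(ii). Thus $T$ induces an operator $T_w$ on $A^w_{k-1}$, again satisfying $ya=\ell\,T_wa$. The form $y'=y-y(w)\tau$ has no $x_w$ term, so it lies in $B^w$, and
$$y'a=\ell\,\bigl(T_w-y(w)t\bigr)a\qquad\text{for all }a\in A^w_{k-1}.$$
Since $y',\ell\in B^w$ and $\ell$ is injective, $T_w-y(w)t$ preserves $B^w_{k-1}$. Therefore its eigenvalues are algebraic over $\F_w$.

Extend scalars to an algebraic closure $\overline\F$; the directional derivatives extend uniquely to $\overline\F$. Let $z\in\overline\F$ be an eigenvalue of $T$, with generalized eigenspace $E$. Say that $w$ {\em sees} $E$ if $\rho_w(E)\ne0$. In that case $z$ is an eigenvalue of $T_w$, so $z-y(w)t$ is algebraic over $\F_w$ and is killed by $\partial_w$. Hence
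$$\partial_wz=y(w)\qquad\text{for every vertex $w$ that sees $E$.}$$
The derivative of $z$ is an $\R$-linear function of the direction, from $U$ to $\overline\F$. Compose it with an $\R$-linear map $\overline\F\to\R$ that fixes $1$. We obtain $\lambda\in U^*$ with $\lambda(p_w)=y(w)$ for every $w$ that sees $E$.

The form $y-\lambda$ thus involves only variables $x_w$ with $\rho_w(E)=0$, and these annihilate $E$. So $(y-\lambda)E=0$, which means that $T$ acts on $E$ as the scalar $\lambda(o)\in\F$. This holds for every eigenvalue, so $T$ is diagonalizable over $\F$, and (i) and (ii) follow.

As $\rho_w$ is onto and $\rho_wT=T_w\rho_w$, the nonzero spaces $\rho_w(E_i)$ are the eigenspaces of $T_w$, and their direct sum is $A^w_{k-1}$. If $\rho_w(E_i)\neq0$ then $w\in Z_i$, so $y-\lambda_i$ lies in $B^w$. Its kernel on $A^w_{k-1}$ is $\rho_w(E_i)$, which proves (iii).
\end{proof}

\section{Splitting the fundamental cycle}\label{sec:cycles}
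Let $\pi_i:A_{k-1}\to E_i$ be the projections given by Theorem~\ref{thm:split}(i). We will obtain the cycle $c_i$ from the expression $\deg(a\,\pi_i b)$, after showing that it depends only on the product of the monomials $a$ and $b$. In the middle degree this requires the fact that no stress lives in a hyperplane.

\begin{observation}\label{obs:flat}
Let $d=2k$ and let $H$ be a proper linear subspace of $U$. Then
$$R_k=J_k+\sum_{w:\ p_w\notin H}x_wR_{k-1}.$$
\end{observation}
\begin{proof}
We may assume that $H$ is a hyperplane. Let $Z=\{v:p_v\in H\}$. A functional that vanishes on the right-hand side is a $k$-stress $\omega$ of the induced subcomplex $\Delta[Z]$, and we must show that $\omega=0$. If $Z$ is affinely independent, then every function on $Z$ is affine and so $\omega=0$. This covers generic spheres, and also a polytope $P$ whose interior misses the affine hyperplane defined by $H$.

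Otherwise that hyperplane meets $P$ in a $(2k-1)$-polytope $Q$, and the faces of $\Delta[Z]$ are proper faces of $Q$ that are simplices. Perform stellar subdivisions at the proper non-simplex faces of $Q$, in order of decreasing dimension. Each can be realized by adding a point just beyond the face~\cite{ES}, which moves no vertex and destroys no simplex face of $Q$. We get a simplicial $(2k-1)$-polytope $Q'$ whose boundary contains $\Delta[Z]$, so $\omega$ extends by zero to a $k$-stress of $Q'$. By (B) and (C), the $k$-stresses of $Q'$ form a space of dimension $h_k(Q')-h_{k-1}(Q')=0$.
\end{proof}

The main step is the following exchange identity.

\begin{theorem}\label{thm:exchange}
For all $u,v\in V$, every monomial $b$ of degree $k-2$ and every $i$,
$$x_u\,\pi_i(x_vb)=x_v\,\pi_i(x_ub)\qquad\text{in }A_k.$$
\end{theorem}
\begin{proof}
Let $D_i$ be the difference of the two sides. Then $\sum_iD_i=0$ and $yD_i=\lambda_i(o)\,\ell D_i$.

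First we claim that if $D\in A_k$ and $\ell D=0$, then $yD=0$. For $d>2k$ this holds since $\ell$ is injective on $A_k$. For $d=2k$ we have $\deg(yDa)=\deg(\ell D\,Ta)=0$ for all $a\in A_{k-1}$, and the claim follows from (B).

Put $D^{(j)}=\sum_i\lambda_i(o)^jD_i$. Then $D^{(0)}=0$ and $\ell D^{(j+1)}=yD^{(j)}$, so by the claim and induction $\ell D^{(j)}=0$ for all $j\geq0$. The $\lambda_i(o)$ are distinct, so inverting a Vandermonde matrix gives $\ell D_i=0$ for every $i$. If $d>2k$ then $D_i=0$ and we are done.

Now let $d=2k$. Fix $i$ and define an $\R$-linear map
$$f:R_k\to\F,\qquad f(g)=\deg(gD_i).$$
By~\eqref{eq:ell} and $\ell D_i=0$, the map $f$ vanishes on $J_k$. It has two further properties.

(a) {\em Every nonzero value of $f$ is homogeneous of degree $-1$ in $o$.} Let $\F_0\subset\F$ be the subfield of rational functions that are homogeneous of degree $0$. The space $\Theta$ has a basis with coefficients in $\F_0$, so $A=A^0\otimes_{\F_0}\F$ for the corresponding $\F_0$-algebra $A^0$. The forms $y-\lambda_j$ are real, so their kernels $E_j$ are defined over $\F_0$, and hence so is $\pi_i$. Thus $gD_i$ is an $\F_0$-linear combination of monomials $x_\sigma$ of facets, and $\deg(x_\sigma)=\pm1/\langle\sigma\rangle$.

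(b) {\em If $g\in R_{k-1}$ and $w\in V$, then every irreducible factor $q$ of the reduced denominator of $f(x_wg)$ satisfies $\partial_wq=0$.} By Observation~\ref{obs:cone}(i), $\rho_w$ maps real polynomials into $B^w\otimes\F_w[t]$. By Theorem~\ref{thm:split}(iii), $\pi_i$ induces a projection of $A^w_{k-1}$ that preserves $B^w_{k-1}$. Hence $\rho_w(gD_i)\in B^w_{d-1}\otimes\F_w[t]$, and Observation~\ref{obs:cone}(iii) gives $f(x_wg)\in\F_w[t]$. The denominator therefore does not involve $t$, and neither do its factors.

Let $q\in\R[o_0,\dots,o_d]$ be any irreducible polynomial. The directions along which the derivative of $q$ is identically zero form a proper subspace $H$ of $U$. By (b), $q$ does not divide the denominator of $f(x_wg)$ when $p_w\notin H$. Since $f$ vanishes on $J_k$, Observation~\ref{obs:flat} shows that $q$ divides the denominator of no value of $f$. So all values of $f$ are polynomials, and by (a) they are zero. Finally $D_i=0$ by (B).
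\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Suppose that $y$ is invisible. Write a monomial of degree $d$ as a product $ab$ of monomials of degrees $d-k+1$ and $k-1$, and set
$$\varphi_i(ab)=\deg(a\,\pi_ib).$$
Any two such factorizations are connected by exchanges of one variable of $a$ with one variable of $b$. So by Theorem~\ref{thm:exchange}, $\varphi_i$ is well defined, and it extends to an $\F$-linear functional on $R_d\otimes\F$. Clearly $\sum_i\varphi_i=\deg$. By placing a given factor inside $a$, we see that $\varphi_i$ vanishes on the multiples of each of the following: an element of $\Theta$; the monomial of a non-face of size at most $d-k+1$; and a variable $x_w$ with $w\notin Z_i$ (here we use Theorem~\ref{thm:split}(ii)).

Define a chain $c_i$ by $c_i(\sigma)=\varphi_i(x_\sigma)\langle\sigma\rangle$ for ordered $d$-sets $\sigma$. It is supported on faces of $\widehat\Delta$ contained in $Z_i$, and $\sum_ic_i=z_\Delta$. For an ordered $(d-1)$-set $\eta$, the form $\theta_\eta=\sum_{w\notin\eta}\langle\eta,w\rangle x_w$ lies in $\Theta$, because it comes from the functional $\det(o,(p_v)_{v\in\eta},\,\cdot\,)$. Hence
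$$\sum_{w\notin\eta}c_i(\eta,w)=\varphi_i(x_\eta\theta_\eta)=0,$$
so $c_i$ is a cycle. Applying an $\R$-linear map $\F\to\R$ that fixes $1$ to all coefficients, we obtain real cycles with the same properties. As $y=\lambda_i$ on $Z_i$, this proves one direction.

For the converse, note that every $d$-set in $\widehat\Delta$ is affinely independent. This is clear for generic $p$. For a polytope we argue as in~\cite{MN}: the smaller part of a Radon partition of such a set would have at most $d/2$ vertices, so it would be a face, and a face cannot meet the convex hull of the other vertices. Thus (A) applies to the complex generated by these $d$-sets.

Suppose that $z_\Delta=\sum_ic_i$ and that $y$ agrees with $\lambda_i\in U^*$ on the vertices of $c_i$. Let $\varphi_i$ be the functional that corresponds to $c_i$ in (A). Then $\sum_i\varphi_i=\deg$, and $\varphi_i$ vanishes on the multiples of $\Theta$, of $y-\lambda_i$, and of the monomials of non-faces of size at most $d-k+1$. Let $\omega$ be a $k$-stress. By (B) and~\eqref{eq:ell} there is $s\in R_{d-k}\otimes\F$ with $\omega(g)=\deg(sg)$ for all $g\in R_k$, and with $\ell s=0$ in $A$. The polynomial $\ell s$ (for any representative of $\ell$) has degree $d-k+1$. So it lies in the ideal generated by $\Theta$ and the non-faces of size at most $d-k+1$, and every $\varphi_i$ vanishes on its multiples. For $g\in R_{k-1}$ we get
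$$\omega(yg)=\sum_i\varphi_i(syg)=\sum_i\varphi_i(s\lambda_ig)=\sum_i\lambda_i(o)\,\varphi_i(\ell sg)=0 .$$
Hence $y$ is invisible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumption on missing faces says that $\widehat\Delta=\Delta$. Let $y$ be invisible, and let $c_1,\dots,c_m$ be as in Theorem~\ref{thm:cycles}. Each $c_i$ is a multiple of $z_\Delta$, and one of them is nonzero. Its vertex set is $V$, so $y$ is affine.

Now let $P$ be as in Conjecture~\ref{conj:main}, and let $P'$ be a simplicial $d$-polytope with vertices labeled by $V$ and with the same space of $k$-stresses. The affine functions of $P'$ are invisible for $P'$, hence for $P$, hence they are affine for $P$. Both spaces of affine functions have dimension $d+1$, so they coincide, and $P'$ is the image of $P$ under an invertible affine map.
\end{proof}

\begin{remark}
Let $k=2$, and cut a simplicial $d$-polytope $P$, $d\ge4$, along its missing faces of dimension $d-1$ into summands, each of them prime or a simplex. Then $y$ is invisible if and only if it is affine on the vertices of each summand.
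\end{remark}
To see this, note that the $(d-1)$-faces of $\widehat\Delta$ are the facets of the summands, and that $z_\Delta$ is the sum of the boundaries of the summands. This gives one direction. For the other, some $c_i$ has nonzero winding number around the interior of a given summand $Q$. Then $Q$ lies in the convex hull of the vertices of $c_i$, so these include the vertices of $Q$. For $d\ge5$ the remark also follows from~\cite{MNZ}.

\section{Stable sets and single stresses}\label{sec:stable}
In this section $k=2$. The graph of a prime simplicial $d$-polytope, $d\ge4$, is generically globally rigid~\cite{CJT}. So for generic coordinates there is a single $2$-stress $\omega$ such that only affine functions $y$ satisfy $\omega(yR_1)=0$; see~\cite{GHT}. One might hope to prove Theorem~\ref{thm:main} by finding such a stress for every prime polytope. Large stable sets rule this out.

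Recall that a set of vertices is {\em stable} if it contains no edge. Call a vertex {\em flat} if its neighbors lie in an affine hyperplane.

\begin{theorem}\label{thm:stable}
Let $P$ be a simplicial $d$-polytope with $n$ vertices. Let $I$ be a stable set of flat vertices such that $V\setminus I$ affinely spans $\R^d$, and let $r$ satisfy
$$r\,(n-|I|-d-1)<|I|.$$
Then any $r$ of the $2$-stresses of $P$ are also stresses of a polytope $P'$ that has the same boundary complex and is not affinely equivalent to $P$ (as a labeled polytope).
\end{theorem}
\begin{proof}
Let $v\in I$. The hyperplane through the neighbors of $v$ misses $v$, since otherwise it would contain all facets at $v$. So some affine function $\theta$ is $1$ at $v$ and $0$ at its neighbors. Then $\theta x_v$ equals $x_v^2$ modulo non-edges, and $x_v^2\in J$. As $I$ is stable, it follows that $x_ux_v\in J$ for all $u,v\in I$.

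Let $\omega$ be a $2$-stress and let $y$ be supported on $I$. The numbers $\omega(yx_v)$, $v\in V$, form an affine dependency, and they vanish for $v\in I$. The affine dependencies of $V\setminus I$ form a space of dimension $n-|I|-d-1$. Thus $\omega(yR_1)=0$ amounts to at most $n-|I|-d-1$ linear conditions on $y$. By the choice of $r$, some nonzero $y$ supported on $I$ satisfies these conditions for all $r$ stresses. It is not affine, as it vanishes on a spanning set. Adding a small nonzero multiple of $y$ to the first coordinate of the vertices gives $P'$.
\end{proof}

\begin{observation}
There is a prime simplicial $4$-polytope that is not determined by any single $2$-stress.
\end{observation}
\begin{proof}
Erect a low pyramid on each of the $24$ octahedral facets of the regular $24$-cell. The result is a simplicial polytope $P$ with $48$ vertices, and the $24$ apexes form a stable set of flat vertices. The graph of the $24$-cell has no $4$-clique. So every $4$-clique of $P$ consists of an apex and a triangle of its octahedron, and is a facet. Hence $P$ is prime. As $48-24-5<24$, Theorem~\ref{thm:stable} applies with $r=1$.
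\end{proof}

There are $4$-polytopes with $n$ vertices and $\Omega(n^{3/2})$ facets that are not simplices~\cite{NSW}. This suggests the following strengthening, which we leave open.

\begin{conjecture}
For every $r$ there is a prime simplicial $4$-polytope that is not determined by any $r$ of its $2$-stresses.
\end{conjecture}

\end{document}
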